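\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\tw}{{\mathbf{tw}}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\pmm}{{\sc Min/Max-CMSO}}

\begin{document}

\title{Bidimensionality and EPTAS by Halving Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fomin, Lokshtanov, Raman and Saurabh [{\em SODA 2011}\,] proved that every reducible, separable, minor-bidimensional problem has an efficient polynomial time approximation scheme (EPTAS) on $H$-minor-free graphs, and that the same holds for contraction-bidimensional problems on apex-minor-free graphs. Their proof has three stages. A recursion shows that deleting $O(OPT)$ vertices leaves constant treewidth, an approximation algorithm finds such vertices, and a second recursion reduces their number to $\epsilon\cdot OPT$.

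We replace the three stages by one greedy sweep. The sweep lowers the treewidth from $2k$ to $k$, and for every $O(k)$ vertices it deletes, it cuts off a component of treewidth $\Omega(k)$. By bidimensionality such a component accounts for $\Omega(k^2)$ of the optimum. The costs of successive sweeps therefore form a geometric series, and treewidth $O(1/\epsilon)$ is reached after $\epsilon\cdot OPT$ deletions. The proof has no recurrence, no balanced separators and no initial approximate solution.
\end{abstract}

\section{Introduction}

Many problems that are hard to approximate in general have approximation schemes on planar graphs. The classical schemes of Lipton and Tarjan~\cite{LT80} and of Baker~\cite{Baker94} break the input into simple pieces and solve each piece exactly. Bidimensionality, introduced by Demaine, Fomin, Hajiaghayi and Thilikos~\cite{DFHT05}, explains why this is affordable for a large family of problems, even when the optimum is much smaller than the graph. In a graph excluding a fixed minor, treewidth $k$ forces a grid of side $\Omega(k)$, and on that grid a bidimensional problem has value $\Omega(k^2)$.

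An EPTAS computes, for any given $\epsilon>0$, a feasible solution whose value is within $\epsilon\cdot OPT$ of the optimum value $OPT$, in time $g(\epsilon)\cdot n^{O(1)}$. Demaine and Hajiaghayi~\cite{DH05} derived such schemes from bidimensionality, using a constant factor approximation for the problem at hand to guide a recursive separation of the graph. Fomin, Lokshtanov, Raman and Saurabh~\cite{FLRS11} removed the need for that approximation. Their main theorem \cite[Theorem~2]{FLRS11} gives an EPTAS for all reducible bidimensional problems with the separation property. Nearly all of the work goes into finding a set $X$ of at most $\epsilon\cdot OPT$ vertices for which $\tw(G\setminus X)$ is bounded in terms of $\epsilon$.

They obtain $X$ in three stages. First, some $O(OPT)$ vertices form a \emph{modulator}, that is, a set whose deletion leaves constant treewidth. This is imported from~\cite{FLST20}, where it is proved by recursively splitting an optimal solution. Second, a modulator of this size is found by a constant factor approximation algorithm. Third, the modulator is shrunk by another recursion on balanced separators. Later work improved the individual stages. The journal version~\cite{FLS18} extends the framework to classes with subquadratic grid minors. The recursion of the first stage can be made to yield $\epsilon\cdot OPT$ vertices directly~\cite[Lemma~3.6]{FLST20}, but only as an existence statement. Better algorithms for the second stage were given by Fomin, Lokshtanov, Misra and Saurabh~\cite{FLMS12} and by Gupta, Lee, Li, Manurangsi and W{\l}odarczyk~\cite{GLLMW19}, whose schemes still invoke the third stage. In all of these approaches a separator has to split a solution or a modulator evenly, so the algorithm must first find one.

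In this paper we measure progress by the treewidth itself, which can be approximated with no knowledge of a solution. Suppose that the treewidth is at most $2k$. We scan a tree decomposition from the leaves, and whenever the connected piece being grown reaches treewidth about $k$ we delete its $O(k)$ neighbours. This halves the treewidth (Lemma~\ref{lem:halve}). There is room for only about $OPT/k^2$ such pieces (Lemma~\ref{lem:few}), so the scan deletes about $OPT/k$ vertices. Summing over $k=\dots,4t,2t,t$ gives $O(OPT/t)$ (Lemma~\ref{lem:decomp}). These three lemmas, followed by the routine use of reducibility from~\cite{FLRS11}, are the whole proof of the main theorem (Theorem~\ref{thm:main}). The outside results we use are the linear grid theorems, treewidth approximation and CMSO optimization, all of which are also used in~\cite{FLRS11}, together with the fact that $H$-minor-free graphs are sparse. A few further lines recover the other general theorem of~\cite{FLRS11}, on transversable problems (Theorem~\ref{thm:trans}).

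The ingredients have precedents. Cutting off a lowest interesting piece of a tree decomposition is the standard way to prove Erd\H{o}s--P\'osa theorems in bounded treewidth; see Robertson and Seymour~\cite{RS86}, Thomassen~\cite{Tho88} and the survey~\cite{RT17}. The approximation algorithm of \cite[Lemma~3]{FLRS11} also removes pieces of large treewidth with few neighbours. It does so at one fixed scale, and needs the shrinking recursion to know that such pieces exist. Summing separator sizes over scales goes back to~\cite{LT80}, and bounding the total size of neighbourhoods by contracting components is familiar from kernelization. What we add is to run the greedy argument at every scale of treewidth, which makes the three stages unnecessary. We are not aware of an earlier proof along these lines.

\section{Definitions and Notations}\label{sec:defs}

Graphs are finite and simple. For $C\subseteq V(G)$, we write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$, and $G\setminus C$ for the graph obtained by deleting $C$. We identify a component with its vertex set and abbreviate $\tw(G[C])$ to $\tw(C)$.

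\paragraph{Minors and grids.}
A \emph{contraction} of $G$ arises by contracting edges, and a \emph{minor} is a contraction of a subgraph. A graph is \emph{apex} if deleting some vertex makes it planar. To obtain $\Gamma_r$ from the $(r\times r)$-grid, add parallel diagonals to all inner faces, and then join a corner of degree two to every other boundary vertex.

\begin{proposition}[\cite{DH08,FGT11}]\label{prop:grid}
For every graph $H$ there is a constant $c$ such that each $H$-minor-free graph $F$ with $\tw(F)\ge cr$ has the $(r\times r)$-grid as a minor. If moreover $H$ is apex and $F$ is connected, then $\Gamma_r$ is a contraction of $F$.
\end{proposition}

\begin{proposition}[\cite{Mader67}]\label{prop:sparse}
For every graph $H$ there is a constant $d$ such that each $H$-minor-free graph on $n$ vertices has at most $dn$ edges.
\end{proposition}

\paragraph{Treewidth.}
A \emph{tree decomposition} assigns a bag of vertices to every node of a tree, so that each edge lies in some bag and the nodes whose bags contain a given vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one, and $\tw(G)$ is the least possible width. Treewidth does not grow when passing to a subgraph, is the maximum over the components, and grows by at most one when a vertex is added.

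\begin{proposition}[\cite{FHL08}]\label{prop:approx}
For every graph $H$ there are a constant $\alpha\ge1$ and a polynomial time algorithm that finds a tree decomposition of width at most $\alpha\cdot\tw(F)$ of any $H$-minor-free graph $F$. For arbitrary graphs $F$, width $O(\tw(F)\sqrt{\log(\tw(F)+2)})$ can be achieved in polynomial time.
\end{proposition}

\paragraph{Bidimensionality and separability.}
A problem $\Pi$ asks for a feasible set $Z$ of vertices or edges of $G$ that minimizes or maximizes an objective $\kappa(G,Z)$. As in~\cite{FLRS11}, every graph has a feasible solution, and $\pi(G)\in\mathbb N$ is the optimum value.

\begin{definition}
$\Pi$ is \emph{minor-bidimensional} if taking minors never increases $\pi$, and $\pi$ is $\Omega(r^2)$ on the $(r\times r)$-grid. It is \emph{contraction-bidimensional} if contracting edges never increases $\pi$, and $\pi(\Gamma_r)=\Omega(r^2)$.
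\end{definition}

We treat the two cases together, with $H$ arbitrary in the minor case and apex in the contraction case. Applying Proposition~\ref{prop:grid} with $r=\lfloor\tw(F)/c\rfloor$, we get a constant $a\ge1$ such that
\begin{equation}\label{eq:grid}
\tw(F)^2\le a\,(\pi(F)+1)\qquad\text{for every connected $H$-minor-free graph $F$.}
\end{equation}

Let $V(G)=L\uplus S\uplus R$, with no edge between $L$ and $R$. In the minor case put $G_L=G[L]$. In the contraction case, form $G_L$ by contracting each component of $G[R]$ into its lowest-indexed neighbour in $S$; a component with no neighbour is dropped. For a solution $Z$, let $Z_L$ be the part of $Z$ that survives in $G_L$. Define $G_R$ and $Z_R$ symmetrically.

\begin{definition}
$\Pi$ has the \emph{separation property} if for every such partition and every optimal solution $Z$ for $G$, we have $\pi(G_L)\le\kappa(G_L,Z_L)+O(|S|)$ and $\pi(G_R)\le\kappa(G_R,Z_R)+O(|S|)$.
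\end{definition}

Here $\kappa(G_L,Z_L)$ and $\kappa(G_R,Z_R)$ are understood to be shares of the optimum, that is, their sum is at most $\kappa(G,Z)+O(|S|)$ on $H$-minor-free graphs. Adding the two inequalities gives a constant $b$ such that
\begin{equation}\label{eq:sep}
\pi(G_L)+\pi(G_R)\le\pi(G)+b\,(|S|+1)\qquad\text{whenever $G$ is $H$-minor-free.}
\end{equation}
This is our only use of separability.

\smallskip\noindent\emph{Remark on the objective.}
The convention about shares is tacit in~\cite{FLRS11}. It holds automatically for $\kappa(G,Z)=|Z|$, the objective used in~\cite{FLST20}. Indeed, only elements inside $S$ can be counted on both sides, and $G_L$ and $G_R$ have $O(|S|)$ vertices and edges there by Proposition~\ref{prop:sparse}. It also holds for the packing objective of~\cite{FLRS11}, because there $Z_L\cup Z_R$ is a solution for $G$ whose value is the sum of the two values. The proof in~\cite{FLRS11} cannot do without some such convention. The objective $\kappa(G,Z)=\tw(G)^2$ meets the two definitions above word for word, yet a disjoint union of many equal grids has no modulator of size $O(\pi(G))$, contrary to Lemma~4 of that paper.

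\paragraph{Reducibility.}
A \pmm{} problem asks for a smallest or largest set of vertices or edges that satisfies a fixed formula of counting monadic second order logic, in a graph that may carry annotations.

\begin{proposition}[\cite{ALS91,Bod96,BPT92,Cou90}]\label{prop:cmso}
For every \pmm{} problem there is a function $g$ such that an optimal solution can be found in time $g(w)\cdot n$ on $n$-vertex graphs of treewidth at most $w$.
\end{proposition}

\begin{definition}[\cite{FLRS11}]
$\Pi$ is \emph{reducible} if there are a \pmm{} problem $\Pi'$ with optimum $\pi'$, a function $f$ and a constant $\rho\ge1$ for which both of the following can be done in polynomial time.
\begin{enumerate}\setlength\itemsep{0pt}
\item From $G$ and $X\subseteq V(G)$, build $G'$ with $\tw(G')\le f(\tw(G\setminus X))$ and $|\pi'(G')-\pi(G)|\le\rho|X|$.
\item From $G$, $X$, $G'$ and a feasible solution $Z'$ of $\Pi'$ on $G'$, build a feasible solution $Z$ of $\Pi$ on $G$ with $\bigl|\kappa(G,Z)-|Z'|\bigr|\le\rho|X|$.
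\end{enumerate}
\end{definition}

\section{Partitioning Graphs by Halving Treewidth}

The first lemma is the entire algorithm. It does not refer to $\Pi$.

\begin{lemma}\label{lem:halve}
Let $k\ge1$ be an integer and $F$ a graph with $\tw(F)\le2k$. Suppose that a polynomial time algorithm finds, for each induced subgraph $F'$ of $F$, a tree decomposition of width at most $\alpha\cdot\tw(F')$. Then in polynomial time we can find $Y\subseteq V(F)$ such that
\[
\tw(F\setminus Y)\le k\qquad\text{and}\qquad|Y|\le2\alpha k\cdot m,
\]
where $m$ is the number of components of $F\setminus Y$ of treewidth at least $k/\alpha$.
\end{lemma}

\begin{proof}
Compute a tree decomposition of $F$ of width at most $2\alpha k$ and root it. Let $\tp(v)$ be the highest node whose bag contains $v$. List the vertices as $v_1,\dots,v_n$ by non-increasing depth of $\tp(v_i)$. This order has the following property.
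\begin{itemize}
\item[($*$)] If $C$ is connected and $v$ is its last vertex, then at most $2\alpha k$ vertices of $N(C)$ come after $v$.
\end{itemize}
Indeed, the nodes whose bags meet $C$ form a subtree with highest node $\tp(v)$. Every $u\in N(C)$ occurs in a bag of this subtree. If $u$ comes after $v$, then $\tp(u)$ is no deeper than $\tp(v)$, so $u$ lies in the bag of $\tp(v)$. That bag also contains $v$, and ($*$) follows.

Start with $Y=\emptyset$, and for $i=1,\dots,n$ do the following, skipping $i$ if $v_i\in Y$.
\begin{quote}
Let $C_i$ be the component of $v_i$ in $F[\{v_1,\dots,v_i\}\setminus Y]$. Run the given algorithm on $F[C_i]$. If the width returned is at least $k$, \emph{mark} $C_i$ and add $N(C_i)$ to $Y$.
\end{quote}
The neighbours of $C_i$ that precede $v_i$ are in $Y$ already, so step $i$ adds only vertices after $v_i$. Hence the description of $C_i$ remains correct for the final set $Y$. A marked set $C_i$ is thus a component of $F\setminus Y$, with last vertex $v_i$ and treewidth at least $k/\alpha$. So at most $m$ sets are marked, and by ($*$) each adds at most $2\alpha k$ vertices to $Y$.

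Now let $C$ be any component of $F\setminus Y$ and $v$ its last vertex. Let $D$ be a component of $F[C]\setminus\{v\}$, with last vertex $v_j$. We have $N(D)\setminus Y=\{v\}$, and $v$ comes after $v_j$, so $D=C_j$. This set was not marked, since $v\notin Y$. Therefore $\tw(D)\le k-1$ for every such $D$, and $\tw(C)\le k$.
\end{proof}

For the rest of this section, fix a minor- (contraction-) bidimensional problem $\Pi$ with the separation property and an (apex) graph $H$. The second lemma bounds the number $m$.

\begin{lemma}\label{lem:few}
There is a constant $K$ such that for every $H$-minor-free graph $G$, every $X\subseteq V(G)$ and every real $s\ge K$, at most $K(\pi(G)+|X|)/s^2$ components of $G\setminus X$ have treewidth at least $s$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be these components; $N(C_i)$ refers to $G$ throughout. We split them off one at a time. Put $G_0=G$. In $G_{i-1}$, let $L=C_i$, let $S$ be the neighbourhood of $C_i$, and let $R$ consist of the other vertices. Put $F_i=(G_{i-1})_L$ and $G_i=(G_{i-1})_R$.

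Passing from $G_{i-1}$ to $G_i$ removes $C_i$, and either removes $S$ or adds edges inside $S$. By induction $S\subseteq N(C_i)\subseteq X$, and the later components stay intact and gain no neighbours. The graphs $F_i$ and $G_i$ are minors of $G$, so they are $H$-minor-free. Moreover $F_i$ contains $G[C_i]$, and it is connected because each of its other vertices has a neighbour in $C_i$. By~\eqref{eq:grid} and~\eqref{eq:sep},
\[
s^2\le a\,(\pi(F_i)+1)\le a\bigl(\pi(G_{i-1})-\pi(G_i)+b\,|N(C_i)|+b+1\bigr).
\]
Contracting each $C_i$ to a vertex in $G[X\cup C_1\cup\dots\cup C_m]$ gives an $H$-minor-free graph on $|X|+m$ vertices, so $\sum_i|N(C_i)|\le d(|X|+m)$ by Proposition~\ref{prop:sparse}. Summing over $i$, with $K=2a(bd+b+1)$, we obtain
\[
ms^2\le\tfrac K2\,(\pi(G)+|X|+m).
\]
Since $s^2\ge K$, the term $Km/2$ is at most half of the left side, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:decomp}
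Given an $H$-minor-free graph $G$ and $0<\epsilon\le1$, we can find $X\subseteq V(G)$ with $|X|\le\epsilon\,\pi(G)$ and $\tw(G\setminus X)=O(1/\epsilon)$ in polynomial time. The polynomial depends only on $H$.
\end{lemma}

\begin{proof}
Take $\alpha$ from Proposition~\ref{prop:approx}. Let $t=\lceil8\alpha^3K/\epsilon\rceil$, and let $J\ge0$ be least with $2^Jt\ge|V(G)|$. For $k=2^Jt,\dots,2t,t$ in turn, apply Lemma~\ref{lem:halve} to the current graph and delete the set $Y_k$ that it returns. The treewidth is at most $2k$ before round $k$ and at most $k$ after it. So the union $X$ of the sets $Y_k$ satisfies $\tw(G\setminus X)\le t$.

At most $|X|$ vertices have been deleted by the end of round $k$. Lemma~\ref{lem:few}, applied to these vertices with $s=k/\alpha\ge K$, gives
\[
|Y_k|\le2\alpha k\cdot\frac{K(\pi(G)+|X|)}{(k/\alpha)^2}=\frac{2\alpha^3K}{k}\,(\pi(G)+|X|).
\]
The values $1/k$ sum to less than $2/t$. Hence $|X|\le\frac\epsilon2(\pi(G)+|X|)$, and so $|X|\le\epsilon\,\pi(G)$.
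\end{proof}

\section{Approximation Schemes}

\paragraph{Bidimensional problems.}
We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem~2]{FLRS11}}]\label{thm:main}
Every reducible minor-bidimensional problem with the separation property has an EPTAS on $H$-minor-free graphs, for every fixed graph $H$. The same is true of every reducible contraction-bidimensional problem with the separation property, for every fixed apex graph $H$.
\end{theorem}

\begin{proof}
Let $0<\epsilon\le1$. By Lemma~\ref{lem:decomp} we find $X$ with $|X|\le\epsilon\,\pi(G)/(2\rho)$ and $\tw(G\setminus X)=O(1/\epsilon)$. Build $G'$ from $G$ and $X$ by reducibility. Its size is polynomial and its treewidth is bounded by a function of $\epsilon$, so Proposition~\ref{prop:cmso} finds an optimal solution $Z'$ of $\Pi'$ in time $g(\epsilon)n^{O(1)}$ for some function $g$. Convert $Z'$ into a feasible solution $Z$ for $G$. Since $|Z'|=\pi'(G')$, we have $|\kappa(G,Z)-\pi(G)|\le2\rho|X|\le\epsilon\,\pi(G)$.
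\end{proof}

\paragraph{Transversable problems.}
This paragraph is not needed for Theorem~\ref{thm:main}. Following~\cite{FLRS11}, a class $\mathcal G$ has \emph{truly sublinear treewidth} if there is $0<\lambda<1$ such that for every $\eta\ge1$ some $\beta>0$ satisfies
\[
\tw(G\setminus M)\le\eta\ \Longrightarrow\ \tw(G)\le\eta+\beta|M|^\lambda\qquad\text{for all }G\in\mathcal G,\ M\subseteq V(G).
\]
Theorem~1 of~\cite{FLRS11} gives an EPTAS on such classes, closed under induced subgraphs, provided that a modulator of size $O(\pi(G))$ can be computed. The sweep needs only that one exists.

\begin{theorem}\label{thm:trans}
Let $\mathcal G$ have truly sublinear treewidth and be closed under induced subgraphs, and let $\Pi$ be reducible. Suppose that for some constant $\eta\ge1$, every $G\in\mathcal G$ has a set $M$ of $O(\pi(G))$ vertices with $\tw(G\setminus M)\le\eta$. Then $\Pi$ has an EPTAS on $\mathcal G$.
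\end{theorem}

\begin{proof}
For a large integer $t$, run the rounds $k=2^Jt,\dots,2t,t$ as above, now with the general algorithm of Proposition~\ref{prop:approx}. In round $k$ the treewidth is at most $2k$, so Lemma~\ref{lem:halve} applies with $\alpha_k=O(\sqrt{\log 2k})$. Each component $C$ counted by that lemma satisfies
\[
k/\alpha_k\le\tw(C)\le\eta+\beta|M\cap C|^\lambda .
\]
For large $t$ we have $k/\alpha_k\ge2\eta$, so $C$ contains at least $(k/(2\beta\alpha_k))^{1/\lambda}$ vertices of $M$. The components are disjoint, and therefore
\[
|Y_k|\le2\alpha_kk\,(2\beta\alpha_k/k)^{1/\lambda}|M|=O(k^{-\mu}|M|),\qquad\text{where }\mu=\tfrac12(1/\lambda-1)>0.
\]
Summing over $k$ gives $|X|=O(t^{-\mu}\pi(G))$, while $\tw(G\setminus X)\le t$. Choose $t$, depending on $\epsilon$ and not on $G$, so that $|X|\le\epsilon\,\pi(G)/(2\rho)$, and finish as in Theorem~\ref{thm:main}.
\end{proof}

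The $H$-minor-free graphs form such a class with $\lambda=1/2$, by Proposition~\ref{prop:grid}: an $(r\times r)$-grid minor contains $\lfloor r/(\eta+1)\rfloor^2$ disjoint grids of side $\eta+1$, and $M$ must meet each of them. The proof in~\cite{FLRS11} uses separability only to get a modulator of size $O(\pi(G))$. So Theorem~\ref{thm:trans} also covers any other reading of the separation property under which that proof is valid.

\section{Applications}

The problems treated in~\cite{FLRS11} by its two general theorems are covered by Theorems~\ref{thm:main} and~\ref{thm:trans}. For a concrete problem it is often quickest to check~\eqref{eq:sep} and apply Lemma~\ref{lem:decomp} directly. We show this for one known example of each kind.

\paragraph{Cycle Packing.}
The maximum number of vertex-disjoint cycles does not increase under taking minors, and it is at least $\lfloor r/2\rfloor^2$ on the $(r\times r)$-grid. Packings in $G[L]$ and $G[R]$ combine into a packing in $G$, which gives~\eqref{eq:sep}. Deleting $X$ destroys at most $|X|$ cycles of an optimal packing. Hence an optimal packing in $G\setminus X$ is a $(1-\epsilon)$-approximation on $H$-minor-free graphs.

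\paragraph{Dominating Set.}
Contractions do not increase the domination number. A vertex of $\Gamma_r$ dominates at most seven of the $(r-2)^2$ inner vertices, so the problem is contraction-bidimensional. If $Z$ dominates $G$, then $(Z\cap L)\cup S$ dominates $G_L$ and $(Z\cap R)\cup S$ dominates $G_R$, which gives~\eqref{eq:sep}. We output $X$ together with a smallest set that dominates, in $G\setminus X$, all vertices outside $X\cup N(X)$. On apex-minor-free graphs the result has at most $(1+\epsilon)\pi(G)$ vertices.

\medskip
In both examples, standard dynamic programming on a decomposition of width $O(1/\epsilon)$ can replace Proposition~\ref{prop:cmso}. The running times are then $2^{O((1/\epsilon)\log(1/\epsilon))}n+n^{O(1)}$ and $2^{O(1/\epsilon)}n+n^{O(1)}$ respectively, of the same form as those stated in~\cite{FLRS11}.

\end{document}
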